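# Common neighbourhoods in projective norm graphs: the factorial bound is sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** The projective norm graph NG(q,t) contains no $K_{t,(t-1)!+1}$. We prove that it contains $K_{t,(t-1)!}$ for every $t$ and all large prime powers $q$. This was known for $t\le4$; for $t\ge5$ even the presence of $K_{t,t}$ was open. In fact, the number of common neighbours of $t$ random vertices is asymptotically distributed as the number of fixed points of a random permutation of $(t-1)!$ objects. We also estimate, with optimal error term, the common degree of every set of at most $t-2$ vertices. For odd $q$ we count all $(t-1)$-degenerate subgraphs asymptotically. This proves several conjectures of Bayer, Mészáros, Rónyai and Szabó.

## 1. Introduction

Fix $t\ge3$ and put $d=t-1$ and $D=d!$. Let $N:\mathbb F_{q^d}\to\mathbb F_q$ be the norm. The graph NG(q,t) has vertex set $\mathbb F_{q^d}\times\mathbb F_q^*$, with $(A,a)$ adjacent to $(B,b)$ when $N(A+B)=ab$. We allow loops.

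Write $\deg(T)$ for the number of common neighbours of a vertex set $T$. Call $T$ *separated* if its first coordinates are distinct ("generic" in [BMRS]). Other sets have no common neighbour. For a simple graph $H$, let $\operatorname{emb}(H)$ be its number of labelled copies in NG(q,t). A random graph of the same order and density has, in expectation, about
$$\mu(H)=q^{t\,v(H)-e(H)}$$
copies. All implied constants depend only on the fixed graph parameters, and not on the characteristic.

### Previous results

**Complete bipartite subgraphs.** Alon, Rónyai and Szabó [ARS], building on [KRS], proved that $\deg(T)\le D$ when $|T|=t$. Let $s(t)$ be the largest $s$ such that NG(q,t) contains $K_{t,s}$ for all large $q$. The problem of determining it goes back to [KRS]. A value below $D$ would give new tight cases of the Kővári–Sós–Turán bound.

Grosu [Gr] found $K_{4,6}$ in NG(p,4) for a positive density of primes. Bayer, Mészáros, Rónyai and Szabó [BMRS] found $\Omega(q^7)$ copies in characteristic at least 5. Mészáros, Rónyai and Szabó [MRS] treated the remaining characteristics, proving $s(4)=6$. For $t\ge5$, the best bounds I know of are $t-1\le s(t)\le D$. In the other direction, Ball and Pepe [BP] excluded $K_{t+1,D-1}$ for $t\ge4$ and large $q$.

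**Common neighbourhoods.** Theorem 1 of [BMRS] determines the common degree of pairs. For odd $q$ and $t\ge4$ it gives $q^{t-3}+O(q^{t-7/2})$ for separated triples, with explicit exceptions when $t=4$. For quadruples it gives the upper bound $6(q^{t-4}+\dots+1)$.

**Subgraph counts.** The estimate $\operatorname{emb}(H)\sim\mu(H)$ was known when $H$ has maximum degree less than $(t+1)/2$ [AP]. For odd $q$ it was also known for 2-degenerate $H$, and for 3-degenerate $H$ when $t\ge5$. For 3-degenerate $H$ and $t=4$ the order of magnitude was known [BMRS].

### New results

**Theorem 1.** *Let $q$ be any prime power.*

*(a) If $2\le\ell\le t-2$, then every separated $\ell$-set $T$ satisfies*
$$\deg(T)=q^{t-\ell}+O(q^{t-\ell-1}).$$

*(b) Every $(t-1)$-set has $O(q)$ common neighbours. All but an $O(1/q)$ fraction of these sets have $q+O(\sqrt q)$.*

*(c) For $0\le j\le D$, the fraction of $t$-sets with exactly $j$ common neighbours is*
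$$\frac1{j!}\sum_{i=0}^{D-j}\frac{(-1)^i}{i!}+O(q^{-1/2}).$$

Both the range and the error term in (a) are best possible (Section 7). Parts (a) and (b) prove and strengthen Conjecture 2 of [BMRS].

**Theorem 2.** *For every prime power $q$ and $1\le s\le (t-1)!$,*
$$\operatorname{emb}(K_{t,s})=(1+O(q^{-1/2}))\,q^{t^2}.$$
*In particular, $s(t)=(t-1)!$.*

This proves Conjecture 3(i) of [BMRS]. For $K_{4,6}$ it replaces the lower bound $\Omega(q^7)$ by the asymptotic value $q^{16}$.

**Theorem 3.** *If $q$ is odd and $H$ is $(t-1)$-degenerate, then*
$$\operatorname{emb}(H)=(1+O(q^{-1/2}))\,\mu(H).$$
*The same holds for even $q$ if, in addition, $H$ is triangle-free or $(t-2)$-degenerate.*

For odd $q$, the case $t=4$ was conjectured in Remark 1 after Theorem 3 of [BMRS]. Some extra hypothesis is necessary for even $q$ (Section 7).

**Theorem 4.** *Let $q$ be odd. Then $\operatorname{emb}(H)\ge(1-O(q^{-1/2}))\mu(H)$ if (a) $H=K_{t+1}$, or (b) the edges of $H$ can be partitioned into $t-2$ star forests. In particular, for large odd $q$ the clique number of NG(q,t) is at least $\max(t+1,\,2t-6)$.*

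Let $\operatorname{ex}(n,H,F)$ be the maximum number of copies of $H$ in an $F$-free graph on $n$ vertices.

**Corollary 5.** *For every $s>(t-1)!$,*
$$\operatorname{ex}(n,H,K_{t,s})=\Theta\big(n^{v(H)-e(H)/t}\big)$$
*if $H=K_r$ with $2\le r\le t+1$, or $H=K_{a,b}$ with $a\le b<t$, or $H=K_{t,b}$ with $t\le b\le(t-1)!$.*

For cliques this covers the whole range of the upper bound of Alon and Shikhelman [AS]. With this threshold on $s$, the results of [AS, BMRS] covered $r\le\max(4,(t+2)/2)$ for $t\ge4$. For sufficiently large $s$ the lower bounds follow from [MYZ].

## 2. Set-up and tools

As in [KRS, BP], we split the norm into linear factors. Let $k=\overline{\mathbb F}_q$ and $\mathcal V=\mathbb A^d\times\mathbb G_m$. Call points $(A,a)$ and $(B,b)$ of $\mathcal V$ adjacent if
$$\prod_{j=1}^d(A_j+B_j)=ab .$$
Take a basis $\theta_1,\dots,\theta_d$ of $\mathbb F_{q^d}/\mathbb F_q$. The invertible substitution $A_j=\sum_i\theta_i^{q^{j-1}}x_i$ gives $\mathcal V$ an $\mathbb F_q$-structure with Frobenius map
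$$F(A_1,\dots,A_d,a)=(A_d^q,A_1^q,\dots,A_{d-1}^q,a^q).$$
Its rational points are $(A,A^q,\dots,A^{q^{d-1}},a)$, and they form NG(q,t). We always use this structure. An $F$-stable locally closed set is defined over $\mathbb F_q$.

All sets whose points we count have *bounded complexity*: the number of variables, and the number and degrees of the defining equations and inequations, are bounded. Their irreducible components then also have bounded complexity. We use two estimates for such a locally closed set $Z$ of dimension $m$.

**(LW)** (Lang–Weil [LW].) The set $Z$ has $O(q^m)$ rational points. If it is defined over $\mathbb F_q$ and has exactly one geometric component of dimension $m$, it has $q^m+O(q^{m-1/2})$ rational points.

**(GL)** (Ghorpade–Lachaud [GL, Theorem 10.7 and §11].) Suppose $Z$ is defined over $\mathbb F_q$ and geometrically irreducible, with $m\ge2$. If every rational map from $Z_k$ to an abelian variety is constant, then $Z$ has $q^m+O(q^{m-1})$ rational points.

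In (GL) one applies the cited result to the projective closure, whose Albanese–Weil variety is trivial. There is then no Frobenius eigenvalue of weight $2m-1$. The constant is uniform because the sum of the Betti numbers is bounded in terms of the complexity [Ka].

## 3. The basic system of equations

Work over an algebraically closed field $K$. Call a matrix *separated* if the entries in each column are distinct. Let $A$ be a separated $r\times m$ matrix with $1\le r\le m+1$, and let $b\in K^r\setminus\{0\}$. On $(\mathbb P^1)^m$, regard
$$f_i=\prod_{j=1}^m(X_j+A_{ij})\qquad(1\le i\le r)$$
as sections of the very ample bundle $\mathcal O(1,\dots,1)$, by homogenising each factor. Choose $i_0$ with $b_{i_0}\ne0$, and define $Y=Y(A,b)\subseteq(\mathbb P^1)^m$ by
$$b_{i_0}f_i=b_if_{i_0}\qquad(i\ne i_0).\tag{1}$$
These equations say that $(f_1,\dots,f_r)\in Kb$. Changing $i_0$ replaces them by invertible linear combinations.

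Let $B=Y\cap\{f_{i_0}=0\}$ be the common zero set of the $f_i$. Call coordinate $j$ of a point *special* if $X_j=-A_{ij}$ for some $i$. This $i$ is unique. Therefore
$$B=\bigcup_\sigma B_\sigma,\qquad B_\sigma=\{X_{\sigma(i)}=-A_{i,\sigma(i)}\text{ for all }i\}\cong(\mathbb P^1)^{m-r},$$
where $\sigma$ runs over the injections $[r]\to[m]$. If $r=m+1$, then $B$ is empty.

**Lemma 6.**

*(i) $Y$ is nonempty of pure dimension $m-r+1$. If $r\le m$, every component contains some $B_\sigma$.*

*(ii) The equations (1) have independent differentials at every point of $B$ with exactly $r$ special coordinates. Hence each $B_\sigma$ lies in exactly one component of $Y$.*

*Assume now that all $b_i$ are nonzero.*

*(iii) If $r\le m-1$, then $Y$ is irreducible, and every rational map from $Y$ to an abelian variety is constant.*

*(iv) If $r=m$, then for all $i,j$, every component of $Y$ contains a point $B_\sigma$ with $\sigma(i)=j$.*

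*In cases (iii) and (iv), no coordinate $X_j$ is constant on a component.*

*Proof.* (i) By ampleness $Y$ is nonempty, and every component has dimension at least $m-r+1$. A component of dimension $\delta\ge1$ meets $\{f_{i_0}=0\}$ in a nonempty subset of $B$ of dimension at least $\delta-1$. The description of $B$ now gives both assertions.

(ii) At such a point of $B_\sigma$, each $df_i$ is a nonzero multiple of $dX_{\sigma(i)}$.

(iii) Consider a point of $B$ with exactly $r+1$ special coordinates. Exactly one $f_i$ has two vanishing factors, and we take its index as $i_0$. Then $df_{i_0}=0$ and the other $df_i$ are independent. So $Y$ is smooth at this point too.

If $\sigma$ and $\sigma'$ differ in exactly one value, $B_\sigma\cap B_{\sigma'}$ contains such a point. Thus $B_\sigma$ and $B_{\sigma'}$ lie in the same component. Since $m>r$, any two injections are joined by a sequence of single changes: move the rows to their target columns one at a time, first moving any occupant of the target to a vacant column. By (i), $Y$ is irreducible. Each $X_j$ is nonconstant, since it is nonconstant on some $B_\sigma$.

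Let $\delta=m-r+1\ge2$ and let $Y^\circ$ be the smooth locus. Points of $B\setminus Y^\circ$ have at least $r+2$ special coordinates. This set is therefore empty if $\delta=2$, and has dimension at most $\delta-3$ otherwise.

By Weil's extension theorem, a rational map $g$ from $Y$ to an abelian variety is regular on $Y^\circ$. It is constant on each rational variety $B_\sigma\cap Y^\circ$. By the connectivity just proved, it takes a single value $o$ on $B\cap Y^\circ$.

Suppose $g(y)\ne o$ for some $y\in Y^\circ$. Take a hyperplane section of the abelian variety containing $g(y)$ but not $o$. Its preimage is a nonempty divisor in $Y^\circ$ disjoint from $B$. By ampleness, the closure of this divisor meets $B$ in a nonempty set of dimension at least $\delta-2$. That set lies in $B\setminus Y^\circ$, a contradiction.

(iv) Here $B$ is finite. Since all $b_i\ne0$, a point of $Y$ at which one $f_i$ vanishes belongs to $B$. Let $\Gamma$ be a component, containing $B_\tau$ say. If $X_j$ were constant on $\Gamma$, then $f_{\tau^{-1}(j)}$ would vanish on $\Gamma$, giving $\Gamma\subseteq B$. So $X_j:\Gamma\to\mathbb P^1$ is surjective. A point of $\Gamma$ with $X_j=-A_{ij}$ lies in $B$, and is a point $B_\sigma$ with $\sigma(i)=j$. ∎

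A tuple $T\in\mathcal V^\ell$ consists of an $\ell\times d$ matrix $A$ and a vector $a$ with nonzero entries. Call $T$ separated if $A$ is. For vertices of NG(q,t) this agrees with the earlier definition. The common neighbourhood of $T$ in $\mathcal V$ is
$$\mathcal N(T)=\{(X,x): f_i(X)=a_ix\text{ for all }i\}.$$
For separated $T$ with $1\le\ell\le t$, it is isomorphic to $(Y(A,a)\cap\mathbb A^d)\setminus B$. If $\ell\le d$, this open set is dense in $Y(A,a)$ by Lemma 6(i). We put $\mathcal N(\varnothing)=\mathcal V$. By (LW), every $\ell$-set of vertices satisfies
$$\deg(T)=O(q^{t-\ell})\qquad(0\le\ell\le t).\tag{2}$$

**Proof of Theorem 1(a).** Apply Lemma 6(iii) and (GL) to $\mathcal N(T)$. ∎

## 4. Sets of $t$ vertices

Let $\mathcal A$ be the variety of separated $t\times d$ matrices over $k$. Since $B$ is empty for these matrices, there is a morphism
$$\Phi:\mathcal A\times(\mathbb P^1)^d\to\mathcal A\times\mathbb P^d,\qquad (A,X)\mapsto(A,[f_1:\dots:f_t]).$$
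It is projective, and its fibres $Y(A,b)$ are finite and nonempty. So it is a finite surjection between smooth varieties, and hence is flat.

The fibre over $(A,[0:\dots:0:1])$ is given by $f_1=\dots=f_d=0$ and consists of $D$ reduced points. Thus $\Phi$ is separable of degree $D$. Let $G\le S_D$ be the Galois group of its generic fibre.

**Proposition 7.** *In every characteristic, $G=S_D$.*

We follow the classical strategy (see [Ha]) of proving that $G$ contains a transposition and is 2-transitive.

*Proof.* **Step 1: a fibre with exactly $D-1$ points.** Fix distinct $\alpha_1,\alpha_2,\alpha_3\in k$ with $\alpha_3=0$. Put $A_{ij}=\alpha_i$ for $i\le3$ and all $j$. Choose the entries $A_{hj}$ with $h\ge4$ in general position. We consider points $b$ in the plane $\Pi=\{b_4=\dots=b_t=0\}$.

The preimage of $\Pi$ is the union of the $D/2$ surfaces
$$P_\tau=\{X_{\tau(h)}=-A_{h,\tau(h)}\text{ for }4\le h\le t\}\cong\mathbb P^1\times\mathbb P^1,$$
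indexed by injections $\tau:\{4,\dots,t\}\to[d]$. On $P_\tau$ the map is $c_\tau\circ\psi$, where
$$\psi(X,X')=\big[(X+\alpha_i)(X'+\alpha_i)\big]_{i=1}^3$$
and $c_\tau$ multiplies coordinate $i$ by $\prod_{h\ge4}(\alpha_i-A_{h,\tau(h)})\neq0$.

Evaluation at three distinct points identifies binary quadratic forms with $k^3$. So $\psi$ is surjective, and its fibres are the sets $\{(X,X'),(X',X)\}$. They have two points, except over the irreducible curve $\Delta=\psi(\text{diagonal})$, where they have one.

If a point of $P_\tau$ lies on another $P_{\tau'}$, separatedness forces $X_j=-A_{hj}$ for some $h\ge4$ and some $j\notin\operatorname{im}\tau$. Its image then lies on the line $c_\tau\Lambda_{hj}$, where $\Lambda_{hj}=\psi(\{-A_{hj}\}\times\mathbb P^1)$.

Each of the curves $c_\tau\Delta$ and $c_\tau\Lambda_{hj}$ meets $\{b_3=0\}$ in a single point. Put
$$\rho=\frac{\alpha_1}{\alpha_2},\qquad\gamma_{hj}=\frac{\alpha_1-A_{hj}}{\alpha_2-A_{hj}},\qquad\gamma_\tau=\prod_{h\ge4}\gamma_{h,\tau(h)}.$$
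At that point, $b_1/b_2$ equals $\rho^2\gamma_\tau$ for $c_\tau\Delta$, and $\rho\gamma_\tau\gamma_{hj}$ for $c_\tau\Lambda_{hj}$.

Fix $\tau_0$. As a monomial in the $\gamma_{hj}$, the product $\gamma_{\tau_0}$ differs from every other $\gamma_\tau$ and from every $\gamma_\tau\gamma_{hj}$. The $\gamma_{hj}$ are in general position, so $c_{\tau_0}\Delta$ differs from all the other curves. Choose $b$ on it and on none of the others. Then $P_{\tau_0}$ contributes one preimage of $b$, every other $P_\tau$ contributes two, and all these points are distinct. The total is $D-1$.

**Step 2: a transposition.** Let $R$ be the completed local ring of $\mathcal A\times\mathbb P^d$ at this $(A,b)$. After base change to $R$, the finite algebra defining $\Phi$ is the product of the completed local rings at the $D-1$ preimages. These rings are regular, hence domains. Their ranks over $R$ are positive and sum to $D$.

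Thus the separable degree-$D$ polynomial defining the generic fibre factors over $\operatorname{Frac}R$ into $D-2$ linear factors and one irreducible quadratic. Its Galois group over $\operatorname{Frac}R$ is a subgroup of $G$ generated by a transposition.

**Step 3: double transitivity.** Let $U\subset\mathcal V^t$ be the set of separated tuples. It is irreducible of dimension $t^2$. Define
$$Z_s=\{(T,z_1,\dots,z_s):T\in U,\ z_1,\dots,z_s\in\mathcal N(T)\text{ distinct}\}.$$
The generic fibre of $\Phi$ lies in $\mathbb A^d$, because the complement of $\mathbb A^d$ has smaller dimension. Also, $k(U)$ is purely transcendental over $k(\mathcal A\times\mathbb P^d)$. Hence the generic $T\in U$ has $D$ geometric common neighbours, with Galois group $G$. The map $Z_s\to U$ has finite fibres, so $\dim Z_s\le t^2$, and:

> (∗) The components of $Z_s$ of dimension $t^2$ correspond to the $G$-orbits on ordered $s$-tuples of distinct points.

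Now project $Z_2$ to the pair $(z,z')=((X,x),(X',x'))\in\mathcal V^2$. The fibre is open in $\mathcal N(z,z')^t$. A common neighbour $(A,a)$ of $z\ne z'$ is determined by $A$, and $A$ satisfies the nontrivial equation
$$x'\prod_j(A_j+X_j)=x\prod_j(A_j+X'_j).$$
Every fibre therefore has dimension at most $t(d-1)=t^2-2t$. So every $t^2$-dimensional component of $Z_2$ dominates $\mathcal V^2$.

For a separated pair, $\mathcal N(z,z')$ is geometrically irreducible. For $d\ge3$ this is Lemma 6(iii). For $d=2$ it follows from parts (ii) and (iv), since every component contains both points $B_\sigma$. Hence at most one component of $Z_2$ dominates $\mathcal V^2$. By (∗), $G$ is 2-transitive. It therefore contains all transpositions. ∎

**Proof of Theorem 1(c) and Theorem 2.** Let $1\le s\le D$. The set $Z_s$ is $F$-stable. By Proposition 7 and (∗), it has exactly one component of dimension $t^2$. By (LW),
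$$|Z_s(\mathbb F_q)|=(1+O(q^{-1/2}))\,q^{t^2}.\tag{3}$$
For a uniformly random $t$-set $T$, this says that $\mathbb E\binom{\deg T}{s}=1/s!+O(q^{-1/2})$. Since $\deg T\le D$, inclusion–exclusion gives
$$\Pr(\deg T=j)=\sum_{s=j}^D(-1)^{s-j}\binom sj\,\mathbb E\binom{\deg T}s .$$
This is Theorem 1(c).

Every labelled $K_{t,s}$ is counted in (3). Conversely, a rational point of $Z_s$ is a labelled $K_{t,s}$ unless some $z_i$ belongs to $T$, in which case $T$ contains a looped vertex. There are at most $2q^{t-1}$ looped vertices, so there are $O(q^{t^2-1})$ such points. Theorem 2 follows. ∎

## 5. Sets of $t-1$ vertices and degenerate graphs

For a square matrix $A$, the curve $Y(A,b)$ can be reducible. We show that it is irreducible for the tuples that arise in a generic copy of $H$. The tool is a specialisation lemma.

**Lemma 8.** *Let $M$ be an irreducible variety over an algebraically closed field $K$, and let $z_0$ be a smooth point. Let $A(z)$ be an $m\times m$ matrix and $b(z)$ a vector of functions regular at $z_0$, with $A(z_0)$ separated and $b(z_0)\ne0$. If $B_\sigma$ and $B_\tau$ lie on a common component of $Y(A(z_0),b(z_0))$, then the same holds in the geometric generic fibre.*

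*Proof.* Shrink $M$ so that it is smooth, $A(z)$ is always separated, and one fixed entry of $b(z)$ never vanishes. Let $\mathcal Y\subset M\times(\mathbb P^1)^m$ be the total space. By Lemma 6(ii), $\mathcal Y$ is smooth along the section $B_\sigma$. So exactly one component $\mathcal Y_\sigma$ meets this section, and it contains the section.

The given component of the special fibre lies in some component of $\mathcal Y$. Hence $\mathcal Y_\sigma=\mathcal Y_\tau$.

The generic fibre of $\mathcal Y_\sigma$ is irreducible over $K(M)$, so the Galois group permutes its geometric components transitively. The point $B_\sigma$ is rational over $K(M)$ and lies on just one of them. Hence there is only one. ∎

Label the vertices of $H$ as $1,2,\dots$ so that the set $R_i$ of earlier neighbours of $i$ has size at most $d$. In characteristic 2, assume also that every $R_i$ of size $d$ is independent in $H$. Such an ordering exists under each hypothesis of Theorem 3.

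Let $W_i\subset\mathcal V^i$ be the set of separated tuples $(z_1,\dots,z_i)$ in which $z_u$ and $z_v$ are adjacent whenever $uv\in E(H)$.

**Proposition 9.** *Each $W_i$ is irreducible of dimension $\sum_{v\le i}(t-|R_v|)$. For its generic point $(z_1,\dots,z_i)$, let $K_v$ be the algebraic closure of $k(z_1,\dots,z_v)$. For every $v\le i$, the variety $\mathcal N((z_u)_{u\in R_v})$ is irreducible over $K_{v-1}$, with generic point $z_v$.*

*Proof.* We use induction on $i$, starting with the point $W_0$. Assume the statement for $i$, and write $z_u=(A_{u1},\dots,A_{ud},a_u)$. By the last assertion of Lemma 6, each $A_{uc}$ is transcendental over $K_{u-1}$. In particular,
$$A_{uc}\ne0,\qquad A_{uc}\ne\pm A_{hc}\quad(u\ne h).\tag{4}$$

**Claim.** *Let $\varnothing\ne S\subseteq[i]$, with $S$ independent if the characteristic is 2. Let $J\subseteq[d]$ have size $|S|$, let $C\subseteq[d]\setminus J$, and let $w:C\to[i]\setminus S$ be injective. For $c\notin J$, put $y_c=A_{w(c),c}$ if $c\in C$, and $y_c=0$ otherwise. Put*
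$$b_u=\frac{a_u}{\prod_{c\notin J}(A_{uc}+y_c)}\qquad(u\in S).$$
*Then the curve $Y\big((A_{uj})_{u\in S,\,j\in J},\,b\big)$ is geometrically irreducible.*

The $b_u$ are defined and nonzero by (4). If $|S|=1$, the curve is $\mathbb P^1$. For $|S|\ge2$ we use induction on $v=\max(S\cup w(C))$.

*Case 1: $v=w(c)$ for some $c\in C$.* Then $y_c$ is transcendental over $K_{v-1}$, and all other data lie in $K_{v-1}$. Specialising $y_c$ to $0$ gives the curve for $C\setminus\{c\}$, which is irreducible by induction. By Lemma 8, all points $B_\sigma$ of our curve lie on one component. By Lemma 6(i) and (ii), it is irreducible.

*Case 2: $v\in S$.* Write $R=R_v$ and consider, over $K_{v-1}$,
$$M=\Big\{(\xi,x)\in\mathbb A^{d+1}:\prod_c(\xi_c+A_{hc})=a_hx\text{ for all }h\in R\Big\}.$$
This contains $\mathcal N((z_h)_{h\in R})$ as a dense open subset, so it is irreducible with generic point $z_v$. We specialise $z_v$ to a point of $M$ with $x=0$.

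Fix $j\in J$. Choose an injection $\pi:R\to[d]$ with the following properties.

- If $|R|<d$, then $j\notin\pi(R)$.
- If $|R|=d$, then $\pi^{-1}(j)\notin(S\setminus\{v\})\cup w(C)$.
- If $c\in C$ and $w(c)\in R$, then $\pi(w(c))\ne c$.

The second property can be arranged because the excluded set has at most $d-1$ elements. We must then inject at most $d-1$ remaining elements into $[d]\setminus\{j\}$, avoiding a matching of forbidden pairs. If there is any forbidden pair, then $d-1\ge|C|+|J|-1\ge2$, so a derangement provides such an injection.

Define $z_0=(\xi^0,0)$ as follows. Put $\xi^0_{\pi(h)}=-A_{h,\pi(h)}$ for $h\in R$. Put $\xi_j^0=0$ if $j\notin\pi(R)$. Choose the remaining coordinates in general position in $K_{v-1}$. Then:

1. The point $z_0$ is a smooth point of $M$. Indeed, by (4) the equation indexed by $h$ has differential $\kappa_h\,d\xi_{\pi(h)}-a_h\,dx$ with $\kappa_h\ne0$.
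2. We have $\xi^0_c\ne A_{uc}$ for $u\in S\setminus\{v\}$ and $c\in J$. This follows from (4) unless $u\in R$ and $c=\pi(u)$. In that case $S$ contains the edge $uv$, so the characteristic is odd and $-A_{uc}\ne A_{uc}$.
3. We have $\xi_c^0+y_c\ne0$ for $c\notin J$, by (4) and the third property of $\pi$.

Thus Lemma 8 applies at $z_0$. There $b_v$ becomes $0$, while the other $b_u$ are unchanged. Put $y_j=-\xi^0_j$. The special fibre contains the curve
$$\{X_j=y_j\}\times Y(A',b'),\qquad b_u'=\frac{b_u}{A_{uj}+y_j},$$
where $A'$ has rows $S\setminus\{v\}$ and columns $J\setminus\{j\}$.

The curve $Y(A',b')$ is an instance of the Claim involving only vertices smaller than $v$. If $|R|<d$, the set $C$ is unchanged. If $|R|=d$, we add $j$ to $C$ and put $w(j)=\pi^{-1}(j)$. So this curve is irreducible by induction.

It contains every $B_\sigma$ with $\sigma(v)=j$. By Lemma 8, these points lie on a single component of the original curve. By Lemma 6(iv), every component contains one of them. By Lemma 6(ii), the original curve is irreducible. This proves the Claim.

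Now $\mathcal N((z_u)_{u\in R_{i+1}})$ is geometrically irreducible. If $|R_{i+1}|=d$, use the Claim with $S=R_{i+1}$, $J=[d]$ and $C=\varnothing$. If $0<|R_{i+1}|<d$, use Lemma 6(iii). The empty case is trivial. No coordinate $X_j$ is constant on this variety, so the generic fibre of $W_{i+1}\to W_i$ is a nonempty open subset of it.

Finally, $W_{i+1}$ is open in a subset of $W_i\times\mathcal V$ cut out by $|R_{i+1}|$ equations. Each component therefore has dimension at least $\dim W_i+t-|R_{i+1}|$. All fibres have dimension at most $t-|R_{i+1}|$, by Lemma 6(i). So every component dominates $W_i$, and the statement for $i+1$ follows. ∎

**Proof of Theorem 3.** The set $W_{v(H)}$ is $F$-stable. By Proposition 9 and (LW), there are $(1+O(q^{-1/2}))\mu(H)$ separated labelled copies of $H$.

To bound the other copies, embed the vertices in order. By (2), step $i$ has $O(q^{t-|R_i|})$ choices. Repeating an earlier first coordinate leaves $O(q)$ choices if $R_i=\varnothing$, and $O(1)$ choices otherwise. In both cases this saves a factor of at least $q$. So there are $O(\mu(H)/q)$ other copies. ∎

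**Proof of Theorem 1(b).** The first assertion is (2). Apply Proposition 9 to the star $K_{1,d}$, with its centre last. It shows that in every characteristic $\mathcal N(T)$ is geometrically irreducible for the generic point $T$ of $\mathcal V^d$.

In the split coordinates, the family $\mathcal N(T)$ is defined over $\mathbb Z$. The locus where its fibre is not geometrically irreducible is constructible over $\mathbb Z$ [EGA, Théorème 9.7.7]. This locus therefore has complexity bounded independently of the characteristic, and it has dimension less than $td$ in each characteristic. It contains $O(q^{td-1})$ rational points. The same bound holds for non-separated tuples. For every other $T$, apply (LW) to the curve $\mathcal N(T)$. ∎

## 6. Cliques

In this section $q$ is odd and large. In both parts of Theorem 4 we find a geometrically irreducible variety over $\mathbb F_q$, of dimension $t\,v(H)-e(H)$, whose points parametrise distinct labelled copies of $H$. The bound then follows from (LW).

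**Proof of Theorem 4(a).** For $Y\ne1$ and $\alpha\ne0$, substitute
$$A=\frac{1+Y}{2(1-Y)},\qquad a=\frac{\alpha}{N(1-Y)}.$$
This substitution is injective and turns adjacency into $N(1-YY')=\alpha\alpha'$. Put $Y_i=\varepsilon y_i$ and $\alpha_i=1+\varepsilon^2\beta_i$, where $\varepsilon$ is an indeterminate. After division by $\varepsilon^2$, the clique equations are polynomials over $\mathbb F_q[\varepsilon]$ in the $\beta_i$ and the coordinates of the $y_i$. Modulo $\varepsilon$ they read
$$\beta_i+\beta_j+\operatorname{Tr}(y_iy_j)=0\qquad(0\le i<j\le t).\tag{5}$$

On the $(t+1)$-dimensional space $\mathbb F_q\oplus\mathbb F_{q^d}\oplus\mathbb F_q$, take the nondegenerate symmetric form
$$\langle(\gamma,y,\beta),(\gamma',y',\beta')\rangle=\gamma\beta'+\gamma'\beta+\operatorname{Tr}(yy').$$
The vector $\nu=(0,0,1)$ is isotropic. Take any orthogonal basis. For large $q$ there is an isotropic vector with no zero coordinate in this basis, because the isotropic quadric is geometrically irreducible. By Witt's theorem an isometry sends that vector to $\nu$. So there is an orthogonal basis none of whose vectors is orthogonal to $\nu$. Rescale it to $p_i=(1,y_i,\beta_i)$, for $0\le i\le t$. This solves (5).

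The differentials of (5) are independent at this solution. Indeed, the $p_i$ vary in the directions $\nu^\perp$. So a linear relation with coefficients $\omega_{ij}=\omega_{ji}$ gives $\sum_{j\ne i}\omega_{ij}p_j=\lambda_i\nu$ for each $i$. Pairing with $p_i$ gives $\lambda_i=0$, and then all $\omega_{ij}$ vanish.

By Hensel's lemma the solution lifts to $\mathbb F_q[[\varepsilon]]$. We obtain an $\mathbb F_q((\varepsilon))$-solution of the clique equations in the $(Y_i,\alpha_i)$. At this solution the Jacobian has full rank, the vertices are distinct, and all $\alpha_iN(1-Y_i)$ are nonzero.

These open conditions define a smooth $\mathbb F_q$-scheme of dimension $t(t+1)-\binom{t+1}2$. The field of constants of the component containing our point is a finite field embedded in $\mathbb F_q((\varepsilon))$, so it is $\mathbb F_q$. That component is therefore geometrically irreducible. ∎

**Proof of Theorem 4(b).** Allow the $a_v$ to vanish. Let $Z\subset(\mathbb A^{d+1})^{V(H)}$ be defined by
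$$\prod_{j=1}^d\lambda_{uv,j}=a_ua_v\quad(uv\in E(H)),\qquad\text{where }\lambda_{uv,j}=A_{uj}+A_{vj}.$$
For a star forest and a fixed $j$, the forms $\lambda_{e,j}$ of its edges are independent. No other $\lambda_{uv,j}$ vanishes identically on their common kernel. To see this, note that each star, including each isolated vertex, has its own free parameter $\theta$, with value $\theta$ at the centre and $-\theta$ at the leaves, and that $2\ne0$.

Call $\kappa:E(H)\to[d]$ *good* if each colour class is a star forest. Let $L_\kappa\subset Z$ be the linear space on which all $a_v$ and all $\lambda_{e,\kappa(e)}$ vanish. At a general point of $L_\kappa$, the differentials of the equations are nonzero multiples of the $d\lambda_{e,\kappa(e)}$. Thus $L_\kappa$ lies in a unique component $Z_\kappa$, of dimension $t\,v(H)-e(H)$. The $da_v$ are independent on the tangent space there. So the $a_v$ are nonzero and distinct on a dense open subset of $Z_\kappa$.

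Suppose good colourings $\kappa,\kappa'$ differ only on $e=uv$. At a general point of $L_\kappa\cap L_{\kappa'}$, the other equations together with $\lambda_{e,\kappa(e)}$, $\lambda_{e,\kappa'(e)}$, $a_u$ and $a_v$ have independent differentials. After absorbing a unit, the completed local ring of $Z$ there is
$$k[[x,x',a_u,a_v,\dots]]/(xx'-a_ua_v).$$
This is a domain, so $Z_\kappa=Z_{\kappa'}$.

By hypothesis there is a good $\kappa$ using only the colours $1,\dots,d-1$. Move class $d-1$ to colour $d$ one edge at a time. Then move class $d-2$ to colour $d-1$, and so on. All intermediate colourings are good, so $Z_\kappa=Z_{\kappa+1}$. Since $F(L_\kappa)=L_{\kappa+1}$, the component $Z_\kappa$ is defined over $\mathbb F_q$. This proves the bound.

For the clique number, recall that $K_{2m}$ is a union of $m+1$ star forests [AK]. On $\mathbb Z/2m$, take the star with centre $i$ and leaves $i+1,\dots,i+m-1$. Pair the stars centred at $i$ and $i+m$, and use one more forest for the antipodal matching. For $t\ge4$, take $m=t-3$. ∎

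**Proof of Corollary 5.** Choose an odd prime $q$ with $q^t\le n$ and $q^t=\Omega(n)$. Delete the loops of NG(q,t) and add isolated vertices. Theorems 2, 3 and 4(a) give the lower bounds. The upper bounds for $K_r$, and for $K_{a,b}$ with $a\le b<t$, are in [AS]. For $K_{t,b}$ the upper bound $O(n^t)$ holds because every $t$-set has fewer than $s$ common neighbours. ∎

## 7. Sharpness

**The error term in Theorem 1(a).** Fix distinct $A_1,\dots,A_\ell\in\mathbb F_{q^d}$ and average over $a\in(\mathbb F_q^*)^\ell$. Each vertex $(X,x)$ with $X\notin\{-A_1,\dots,-A_\ell\}$ is a common neighbour for exactly one $a$. The mean common degree is therefore
$$\frac{q^d-\ell}{(q-1)^{\ell-1}}=q^{t-\ell}+(\ell-1+o(1))\,q^{t-\ell-1}.$$

**The range in Theorem 1(a).** Let $t\ge4$ and $q\equiv1\pmod d$. Take the separated $(t-1)$-set $T=\{(\zeta,1):\zeta^d=1\}$. Suppose $X^{q-1}=\omega$ is a primitive $d$-th root of unity. Then $X\in\mathbb F_{q^d}\setminus\mathbb F_q$, and
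$$N(X+\zeta)=\prod_{j=0}^{d-1}(\zeta+\omega^jX)=1-(-X)^d$$
is nonzero and independent of $\zeta$. Hence $\deg(T)\ge\varphi(d)(q-1)\ge2(q-1)$.

**Even $q$ in Theorem 3.** Let $t=4$ and let $q$ be even. Every triangle $\{(A_i,a_i)\}$ is separated, and its adjacency relations give
$$\frac{a_1}{a_3}N\Big(\frac{A_2-A_3}{A_1-A_2}\Big)=1,\qquad\frac{a_2}{a_3}N\Big(\frac{A_1-A_3}{A_1-A_2}\Big)=1=-1.$$
By [BMRS, Lemma 2], its common degree is within 1 of the number of solutions of $N(X)=1$, $N(X+1)=-1$. This number is $2q+O(1)$ by [MRS, Corollary 1.2 and Propositions 2.1–2.2]. Theorem 3 gives $(1+o(1))q^9$ labelled triangles. So $\operatorname{emb}(K_4)=(2+o(1))q^{10}$ for even $q$, whereas $\operatorname{emb}(K_4)=(1+o(1))q^{10}$ for odd $q$.
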